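\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ol}{\overline}

\begin{document}

\title{\textsc{Mean-field limit of generalized Hawkes\\ processes: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Chevallier's theorem that $n$ age dependent Hawkes
processes in mean-field interaction can be coupled with $n$ independent
McKean--Vlasov point processes, up to an error of order $n^{-1/2}$.

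We take the intensities as unknowns and treat the age as one more interaction,
with a constant kernel. The network and its limit are then fixed points of two
contractions of the same weighted $L^1$ space. Banach's theorem constructs both,
and its error bound reduces their comparison to the variance of an empirical
mean. The two cases of the original theorem are covered at once, under weaker
assumptions and with an explicit constant.
\end{abstract}

\textit{Keywords}: Hawkes process, propagation of chaos, thinning, contraction,
renewal equation

\smallskip
\textit{Mathematical Subject Classification}: 60G55, 60F05, 60K35, 92B20

\section{Introduction}

A Hawkes process \cite{hawkes} is a point process whose intensity is a function
of a weighted sum over its earlier points. When the points are the spikes of a
neuron, it is natural to let the intensity also depend on the \emph{age}
$S_{t-}$, the time elapsed since the previous spike, so as to allow for a
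refractory period. Chevallier \cite{chevallier} considered networks of $n$ such
neurons, with intensities
\begin{equation}\label{eq:intensity}
\lambda^{n,i}_t=\Psi\bigg(S^{n,i}_{t-},\ \frac1n\sum_{j=1}^n
\Big(\int_0^{t-}H_{ij}(t-z)\,N^{n,j}_+(dz)+F_{ij}(t)\Big)\bigg),
\end{equation}
where the kernels $H_{ij}$ and the inputs $F_{ij}$ are random. His main result,
\cite[Theorem~4.1]{chevallier}, says that each neuron stays within $Cn^{-1/2}$
of a limit process with intensity
\begin{equation}\label{eq:limit:intensity}
\ol\lambda^i_t=\Psi\Big(\ol S^i_{t-},\ \int_0^{t-}h(t-z)\,
\E\big[\ol N^i_+(dz)\big]+f(t)\Big),
\end{equation}
where $h=\E[H_{ij}]$ and $f=\E[F_{ij}]$. It holds when $\Psi$ is bounded, and
also when $\Psi$ ignores the age. It extends a theorem of Delattre, Fournier and
Hoffmann \cite{dfh}, and it derives the age-structured equation of Pakdaman,
Perthame and Salort \cite{pps} from a particle system (see also
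\cite{quininao}).

The proof in \cite{chevallier} has three separate parts. The network is built by
domination, from the branching structure of linear Hawkes processes. The limit
process is built twice: for bounded $\Psi$, from measure solutions of a partial
differential equation (PDE) and three fixed point arguments; for age-free
$\Psi$, from a Volterra equation. Lastly, the coupling error is cut into five
terms, two of which are estimated again in the second case, and a Gr\"onwall
lemma for convolutions is applied.

The closest later work is that of Raad, Ditlevsen and L\"ocherbach \cite{rdl};
see also Schmutz \cite{schmutz} for a model with additional memory variables.
The treatment in \cite{rdl} is probabilistic, so doing without the PDE is not
new. It also covers unbounded rates such as $\Phi(x)\1_{s\geq\delta}$, which
lie outside both Chevallier's theorem and this note. There too, the construction
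of the network, the construction of the limit and their comparison are three
results, each with its own proof.

Our purpose is to obtain all three from one estimate. Given trial intensities
$\lambda$, thin the Poisson noise below them and insert the resulting points in
the right-hand side of \eqref{eq:intensity}, \emph{in the age as well as in the
integrals}. Call the result $\Gamma\lambda$, and define $\ol\Gamma\lambda$ from
\eqref{eq:limit:intensity} in the same way. No equation has to be solved to
define these maps, and both are contractions, of ratio $\kappa<1$ say. Their
fixed points are the network and the limit, and
\[
\|\lambda^n-\ol\lambda\|\leq(1-\kappa)^{-1}\,
\|\Gamma\ol\lambda-\ol\Gamma\,\ol\lambda\|.
\]
The right-hand side involves only independent particles, and its two terms
contain the same age. What is left is an empirical mean minus its expectation.
The proof needs no PDE, no dominating Hawkes process, no martingale
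decomposition, no Gr\"onwall lemma and no distinction of cases. Its tools are
Banach's theorem, the compensation formula and the first two moments of a
Poisson integral.

The ingredients have earlier sources. Picard iteration on thinning equations is
used in \cite{bm,massoulie,dfh}. Exponential weights go back to Bielecki
\cite{bielecki}; a weighted distance for a thinning equation appears for
instance in \cite{hawkesnet}. The coupling is Sznitman's \cite{sznitman}, in the
form given in \cite{dfh,chevallier}. The remark that two ages can only differ
after an unmatched point is in \cite{chevallier}, and a condition close to
\eqref{eq:psi} below is assumed in \cite{rdl}. Our variance bound is a
reduction, by domination, to the Poisson computation of \cite{dfh}. Reading a
mean-field limit as the stability of a fixed point is in the spirit of Tanaka's
approach to diffusions, as presented in \cite{cdfm}. Our contribution is the
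arrangement in which a single estimate does all the work.

Section~\ref{sec:model} sets up the model and proves the contraction estimate.
Section~\ref{sec:limit} applies it to the limit equation, and
Section~\ref{sec:mf} contains the main result, Theorem~\ref{thm:main}, and its
consequences. For completeness, the link with the PDE is proved in the appendix;
Theorem~\ref{thm:main} does not rely on it.

\paragraph{General notations}
\begin{itemize}
\item A simple point process $N$ is identified with its point measure. Its
restrictions to $(-\infty,0]$ and $(0,\infty)$ are $N_-$ and $N_+$, and
$N_t=N((0,t])$.
\item With $T_0$ the last point of $N_-$ (and $T_0=0$ if there is none), the
predictable age is $S_{t-}=t-\max\big(\{T_0\}\cup(N_+\cap(0,t))\big)$. The
c\`adl\`ag age $S_t$ is defined with $(0,t]$ in place of $(0,t)$.
\item For a measure $\rho$, we write $(g*\rho)(t)=\int_{(0,t)}g(t-z)\rho(dz)$.
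A function $g'$ is identified with the measure $g'(z)dz$, and a number with a
constant function.
\end{itemize}

\section{The age dependent Hawkes network}\label{sec:model}

\subsection{Data of the model}

Let $(\Omega,\mathcal F,\mathbb F=(\mathcal F_t)_{t\geq0},\PP)$ satisfy the
usual conditions. We are given:
\begin{itemize}
\item i.i.d.\ $\mathbb F$-Poisson measures $(\Pi^i)_{i\geq1}$ on $\R_+^2$ with
intensity $1$, the family being independent of $\mathcal F_0$;
\item i.i.d.\ $\mathcal F_0$-measurable point processes $(N^i_-)_{i\geq1}$ on
$(-\infty,0]$;
\item $\mathcal F_0\otimes\mathcal B(\R_+)$-measurable random functions
$H_{ij},F_{ij}:\R_+\to\R$, with respective laws $\mu_H$ and $\nu_F$. For each
$i$, the sequence $(H_{ij})_{j\geq1}$ is i.i.d.\ and independent of
$(N^j_-)_{j\geq1}$, and the sequence $(F_{ij})_{j\geq1}$ is i.i.d.;
\item a measurable function $\Psi:\R_+\times\R\to\R_+$.
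\end{itemize}

\begin{defn}
A network of size $n$ is a family $(N^{n,i})_{i\leq n}$ of adapted, locally
finite point processes such that $N^{n,i}_-=N^i_-$ and
\begin{equation}\label{eq:network}
N^{n,i}_+(dt)=\Pi^i\big(dt\times[0,\lambda^{n,i}_t]\big),
\end{equation}
where $\lambda^{n,i}$ is given by \eqref{eq:intensity} and $S^{n,i}$ is the age
of $N^{n,i}$.
\end{defn}

\subsection{Assumptions}

\noindent
\begin{tabular}{p{1.3cm}|p{12.3cm}}
$(\mathcal A^H_p)$: & \textbf{Kernels ($p=1$ or $2$).}
There is a deterministic $M\in L^p_{\rm loc}(\R_+)$ such that a.s.\
$|H_{ij}|\leq M$ on $\R_+$. We put $h(t)=\E[H_{ij}(t)]$.
\end{tabular}

\medskip\noindent
\begin{tabular}{p{1.3cm}|p{12.3cm}}
$(\mathcal A^F)$: & \textbf{Inputs.}
The variable $F_{ij}(t)$ has a mean $f(t)$ and a standard deviation
$\sigma(t)$, and both are locally integrable in $t$.
\end{tabular}

\medskip\noindent
\begin{tabular}{p{1.3cm}|p{12.3cm}}
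$(\mathcal A^\Psi)$: & \textbf{Rate.}
There are constants $A,K,L\geq0$ such that, for all $s,s',x,x'$, we have
$\Psi(s,0)\leq A$ and
\end{tabular}
\begin{equation}\label{eq:psi}
|\Psi(s,x)-\Psi(s',x')|\leq K\,\1_{s\neq s'}+L\,|x-x'|.
\end{equation}

We assume $(\mathcal A^H_1)$, $(\mathcal A^F)$ and $(\mathcal A^\Psi)$
throughout, and add $(\mathcal A^H_2)$ in Section~\ref{sec:mf}.

\begin{rem}\label{rem:cases}
\textbf{\emph{On the original assumptions.}} Theorem 4.1 of \cite{chevallier}
requires $(\mathcal A^H_2)$, $(\mathcal A^F)$ with $f$ continuous, a bound on
$\Psi(\cdot,0)$, a Lipschitz constant $L$ in $x$ that is uniform in $s$, and one
of the following.
\begin{itemize}
\item[$\mathcal H_1$:] $\Psi$ is bounded and the initial age has a bounded
density. Then \eqref{eq:psi} holds with $K=\sup\Psi$.
\item[$\mathcal H_2$:] $\Psi$ does not depend on $s$. Then \eqref{eq:psi} holds
with $K=0$.
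\end{itemize}
Both cases are therefore covered. We do not need the density, the continuity of
$f$, or the exchangeability of the rows of $(H_{ij})$ and $(F_{ij})$ that is
also assumed there.
\end{rem}

\subsection{Representation via a contraction}

Fix a horizon $\theta>0$. For $a\geq0$ and a process or a deterministic function
$Y$, put
\[
\|Y\|=\int_0^\theta e^{-at}\,\E|Y_t|\,dt .
\]
For deterministic functions, Fubini's theorem gives
$\|g*g'\|\leq\|g\|\,\|g'\|$. By dominated convergence we can fix $a$, depending
only on $\theta,K,L,M$, such that
\[
\kappa:=\|K\|+L\|M\|<1 .
\]
Let $\mathcal E$ be the set of $n$-tuples $\lambda=(\lambda^1,\dots,\lambda^n)$
of non-negative predictable processes on $[0,\theta]$, taken up to
$dt\otimes\PP$-null sets, with $\|\lambda\|:=\max_i\|\lambda^i\|<\infty$. It is
closed in a product of $L^1$ spaces, hence complete. For $\lambda\in\mathcal E$,
put
\[
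N^i[\lambda](dt)=\Pi^i\big(dt\times[0,\lambda^i_t]\big).
\]

The compensation formula \cite[Theorem II.1.8]{js} states that
$\E\int Z\,d\Pi^i=\E\iint Z\,dt\,dx$ for every non-negative predictable
$Z(t,x)$. For $\lambda,\tilde\lambda\in\mathcal E$, the measure
$D^i=|N^i[\lambda]-N^i[\tilde\lambda]|$ counts the atoms of $\Pi^i$ between the
graphs of $\lambda^i$ and $\tilde\lambda^i$. Therefore, for every deterministic
$g\geq0$,
\begin{equation}\label{eq:thinning}
\E\big[D^i(dt)\big]=\E|\lambda^i_t-\tilde\lambda^i_t|\,dt,
\qquad\text{and so}\qquad
\|g*D^i\|=\|g*\E D^i\|\leq\|g\|\,\|\lambda-\tilde\lambda\|.
\end{equation}
In particular, $N^i[\lambda]$ is a.s.\ finite and depends only on the class of
$\lambda$. Let $S^i[\lambda]$ be the age of $N^i_-\cup N^i[\lambda]$, and define
\[
(\Gamma\lambda)^i_t=\Psi\big(S^i_{t-}[\lambda],\gamma^i_t[\lambda]\big),
\qquad
\gamma^i[\lambda]=\frac1n\sum_{j=1}^n\big(H_{ij}*N^j[\lambda]+F_{ij}\big).
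\]
These processes are predictable: the age is adapted and left-continuous, and the
convolutions are sums of terms $H_{ij}(t-T)\1_{t>T}$ with $T$ a stopping time.

\begin{prop}\label{prop:network}
The map $\Gamma$ is a $\kappa$-contraction of $\mathcal E$. There is a unique
network of size $n$, and on $[0,\theta]$ its intensity
$\lambda^n=(\lambda^{n,i})_{i\leq n}$ is the fixed point of $\Gamma$.
\end{prop}

\begin{proof}
If $D^i((0,t))=0$, then $S^i_{t-}[\lambda]=S^i_{t-}[\tilde\lambda]$. So the
first term of \eqref{eq:psi} is at most $KD^i((0,t))=(K*D^i)(t)$, and
\begin{equation}\label{eq:key}
\big|(\Gamma\lambda)^i-(\Gamma\tilde\lambda)^i\big|
\leq K*D^i+L\,M*\Big(\frac1n\sum_{j=1}^nD^j\Big).
\end{equation}
By \eqref{eq:thinning},
$\|\Gamma\lambda-\Gamma\tilde\lambda\|\leq\kappa\|\lambda-\tilde\lambda\|$.
Since $\|\Gamma0\|\leq\|A\|+L\|f\|+L\|\sigma\|<\infty$, the map $\Gamma$ sends
$\mathcal E$ into itself and has a unique fixed point $\lambda$. Then
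$N^i[\lambda]=N^i[\Gamma\lambda]$, which is \eqref{eq:network} on $[0,\theta]$.

Conversely, the intensity $\lambda$ of any solution on $[0,\theta]$ is a fixed
point, provided it has finite norm. To check this, let $\tau_k$ be the time of
the $k$-th positive point of the network, and put
$\lambda^{(k)}=\lambda\1_{[0,\tau_k]}$. Then $\|\lambda^{(k)}\|\leq k$ by
compensation, and $\lambda^{(k)}\leq\Gamma\lambda^{(k)}$, with equality up to
time $\tau_k$. Hence
$\|\lambda^{(k)}\|\leq\|\Gamma0\|+\kappa\|\lambda^{(k)}\|$, and letting
$k\to\infty$ gives $\|\lambda\|\leq\|\Gamma0\|/(1-\kappa)$. This proves
uniqueness on every $[0,\theta]$, so the solutions for different horizons patch
together.
\end{proof}

\section{The limit dynamics}\label{sec:limit}

\subsection{Construction of the limit process}

The $i$-th \emph{limit equation} asks for an adapted point process $\ol N^i$
with past $N^i_-$, such that the measure $\E[\ol N^i_+]$ is locally finite and
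\begin{equation}\label{eq:limit}
\ol N^i_+(dt)=\Pi^i\big(dt\times[0,\ol\lambda^i_t]\big),
\end{equation}
with $\ol\lambda^i$ given by \eqref{eq:limit:intensity}. The integral in
\eqref{eq:limit:intensity} converges for almost every $t$, and we give it the
value $0$ elsewhere. The corresponding map is
\[
(\ol\Gamma\lambda)^i_t=\Psi\Big(S^i_{t-}[\lambda],\
\big(h*\E N^i[\lambda]\big)(t)+f(t)\Big).
\]

\begin{prop}\label{prop:limit}
Equation \eqref{eq:limit} has a unique solution. It is a measurable function of
$(N^i_-,\Pi^i)$, the same for all $i$, so that $\ol\gamma:=h*\E\ol N^i_++f$ does
not depend on $i$. The deterministic function $b:=A+L|\ol\gamma|$ satisfies
\begin{equation}\label{eq:b}
\ol\lambda^i\leq b\qquad\text{and}\qquad
\|b\|\leq\beta:=\frac{\|A\|+L\|f\|}{1-\kappa}.
\end{equation}
\end{prop}

\begin{proof}
Since $|h|\leq M$, inequality \eqref{eq:key} holds for $\ol\Gamma$, with
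$\E D^i$ in place of the empirical mean. Also
$\|\ol\Gamma0\|\leq\|A\|+L\|f\|$. By \eqref{eq:thinning}, $\ol\Gamma$ is a
$\kappa$-contraction of $\mathcal E$, and it acts on each coordinate separately.
Existence and uniqueness follow as above; this time the intensity of a solution
has finite norm by definition.

The pairs $(N^i_-,\Pi^i)$ all have the same law. By induction on $k$, the
process $(\ol\Gamma{}^k0)^i$ is thus a measurable function of $(N^i_-,\Pi^i)$
that depends neither on $i$ nor on $n$, and this passes to the $L^1$ limit
$\ol\lambda^i$. Finally, $\Psi(s,x)\leq A+L|x|$ gives $\ol\lambda^i\leq b$. The
bound $\|b\|\leq\|A\|+L\|f\|+L\|M\|\,\|\ol\lambda^i\|$ shows that $\|b\|$ is
finite, and then that $\|b\|\leq\|A\|+L\|f\|+\kappa\|b\|$.
\end{proof}

The proposition applies to any locally integrable $h$ and $f$, as one sees by
taking $H_{ij}=h$ and $F_{ij}=f$.

\subsection{Link with the age-structured system}

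This subsection is not needed for Theorem~\ref{thm:main}. Let $u^{\rm in}$ be
the law of the initial age. The system of \cite{pps}, in the form studied in
\cite{chevallier}, is
\begin{equation}\label{eq:pps}\tag{PPS}
\partial_tu+\partial_su+pu=0,\qquad u(t,0)=r(t),\qquad u(0,\cdot)=u^{\rm in},
\end{equation}
where, writing $u_t=u(t,\cdot)$,
\begin{equation}\label{eq:closure}
p(t,s)=\Psi\big(s,X(t)+f(t)\big),\qquad
r(t)=\int p(t,s)\,u_t(ds),\qquad X=h*r .
\end{equation}
A \emph{weak solution} consists of a weakly continuous curve $(u_t)_{t\geq0}$ of
probability measures on $\R_+$ and of some $X\in L^1_{\rm loc}(\R_+)$, such that
\eqref{eq:closure} holds for almost every $t$ and
\begin{equation}\label{eq:weak}
\int\varphi(0,s)\,u^{\rm in}(ds)+\int_0^\infty\!\!\int
\Big[(\partial_t+\partial_s)\varphi+\big(\varphi(t,0)-\varphi(t,s)\big)p\Big]
u_t(ds)\,dt=0 .
\end{equation}
Here $\varphi$ ranges over the smooth functions on $\R_+^2$ that are bounded,
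have bounded derivatives and vanish for large $t$. The next statement contains
Theorem~3.5 and Proposition~3.9 of \cite{chevallier}. It is proved in
Appendix~\ref{app}.

\begin{prop}\label{prop:pps}
System \eqref{eq:pps} has a unique weak solution. For this solution, $u_t$ is
the law of $\ol S^1_{t-}$ and $r=\E\ol\lambda^1$.

Suppose moreover that $\Psi$ is bounded, $f$ is continuous and $u^{\rm in}$ has
a density bounded by $B$. Then $u_t$ has a density bounded by
$\max(B,\sup\Psi)$, the curve $t\mapsto u_t$ is continuous in $L^1(\R_+)$, and
$X$ and $r$ have continuous versions.
\end{prop}

\section{The mean-field limit}\label{sec:mf}

\subsection{Coupling estimate}

The processes $N^{n,i}$ and $\ol N^i$ have the same past and are driven by the
same Poisson measure. This is the coupling of \cite{chevallier}, so by
Remark~\ref{rem:cases} the following result contains
\cite[Theorem~4.1]{chevallier}.

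\begin{thm}\label{thm:main}
Assume $(\mathcal A^H_2)$, $(\mathcal A^F)$ and $(\mathcal A^\Psi)$. For all
$\theta>0$ and $1\leq i\leq n$,
\begin{equation}\label{eq:main}
\E\Big[\sup_{t\in[0,\theta]}|N^{n,i}_t-\ol N^i_t|\Big]
\leq\int_0^\theta\E|\lambda^{n,i}_t-\ol\lambda^i_t|\,dt\leq C\,n^{-1/2},
\end{equation}
where
\[
C=\frac{L\,e^{a\theta}}{1-\kappa}
\Big(\|\sigma\|+\beta\|M\|+\sqrt{\theta\beta\|M^2\|}\Big)
\]
depends only on $\theta$, $\Psi$, $\mu_H$ and $\nu_F$.
\end{thm}

\begin{proof}
The supremum is at most $|N^{n,i}_+-\ol N^i_+|((0,\theta])$, so the first
inequality follows from \eqref{eq:thinning}. The integral is at most
$e^{a\theta}\|\lambda^n-\ol\lambda\|$, where
$\ol\lambda=(\ol\lambda^i)_{i\leq n}$. We bound this norm in two steps.

\medskip
1. \emph{Reduction to independent particles.} Since
$\lambda^n=\Gamma\lambda^n$,
\[
\|\lambda^n-\ol\lambda\|\leq\kappa\|\lambda^n-\ol\lambda\|
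+\|\Gamma\ol\lambda-\ol\lambda\|.
\]
The same age appears in
$(\Gamma\ol\lambda)^i_t=\Psi(\ol S^i_{t-},\gamma^i_t[\ol\lambda])$ and in
$\ol\lambda^i_t=\Psi(\ol S^i_{t-},\ol\gamma(t))$. Hence
\begin{equation}\label{eq:residual}
\|\lambda^n-\ol\lambda\|\leq\frac{L}{1-\kappa}\,
\max_i\big\|\gamma^i[\ol\lambda]-\ol\gamma\big\|.
\end{equation}

2. \emph{Variance.} Fix $i$, and a time $t$ at which $M*b$ and $M^2*b$ are
finite, as they are almost everywhere. Then
\[
\gamma^i_t[\ol\lambda]=\frac1n\sum_{j=1}^nY_j+\frac1n\sum_{j=1}^nF_{ij}(t),
\qquad Y_j=(H_{ij}*\ol N^j_+)(t).
\]
By \eqref{eq:b}, $\ol N^j_+$ is contained in the Poisson process
$P^j(dz)=\Pi^j(dz\times[0,b(z)])$, so $|Y_j|\leq(M*P^j)(t)$. This Poisson
integral has mean $(M*b)(t)$ and variance $(M^2*b)(t)$
\cite[Section~3.2]{kingman}. Thus
$\E[Y_j^2]\leq(M*b)(t)^2+(M^2*b)(t)$.

By Proposition~\ref{prop:limit}, the $Y_j$ are i.i.d., and $H_{ij}$ is
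independent of $\ol N^j$, which gives $\E Y_j=\ol\gamma(t)-f(t)$. We bound the
mean absolute deviation of each of the two averages by its standard deviation:
\[
\E\big|\gamma^i_t[\ol\lambda]-\ol\gamma(t)\big|
\leq n^{-1/2}\Big(\sigma+M*b+\sqrt{M^2*b}\Big)(t).
\]
Now $\|M*b\|\leq\beta\|M\|$, and by the Cauchy--Schwarz inequality
$\|\sqrt{M^2*b}\|^2\leq\theta\|M^2*b\|\leq\theta\beta\|M^2\|$. Inserting these
bounds in \eqref{eq:residual} proves the theorem.
\end{proof}

\begin{rem}
\textbf{\emph{On the growth in time.}} If $f$ and $\sigma$ are bounded, then
$\|\sigma\|$ and $(1-\kappa)\beta$ are $O(\theta)$. So $C=O(\theta)$ on any
bounded range of horizons: keep the value of $a$ chosen for the largest one. If
in addition $K=0$, $L\int_0^\infty M<1$ and $\int_0^\infty M^2<\infty$, we may
take $a=0$, and $C=O(\theta)$ on all of $\R_+$. This recovers
\cite[Proposition~4.2]{chevallier}.
\end{rem}

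\subsection{Empirical measures}

Let $\mathcal D$ be the space of real c\`adl\`ag functions on $\R_+$ with the
Skorokhod topology, and let $W_1$ be the $1$-Wasserstein distance. The next
statement contains Corollaries 4.3 and 4.5 of \cite{chevallier}.

\begin{cor}
Under the assumptions of Theorem~\ref{thm:main}, the empirical measures of the
paths $(N^{n,i}_t)_{t\geq0}$ and $(S^{n,i}_t)_{t\geq0}$, $i\leq n$, converge
weakly on $\mathcal D$, in probability, to the laws of $(\ol N^1_t)_{t\geq0}$
and $(\ol S^1_t)_{t\geq0}$ respectively. If the initial age is a.s.\ at most
$R$, then
\begin{align*}
\E\Big[\sup_{t\in[0,\theta]}|S^{n,i}_{t-}-\ol S^i_{t-}|\Big]
&\leq(R+\theta)\,C\,n^{-1/2},\\
\sup_{t\in[0,\theta]}\E\Big[W_1\Big(\frac1n\sum_{i=1}^n
\delta_{S^{n,i}_{t-}},\,u_t\Big)\Big]
&\leq(R+\theta)\big(C+\tfrac12\big)\,n^{-1/2},
\end{align*}
where $u$ is the solution of \eqref{eq:pps}.
\end{cor}

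\begin{proof}
The supremum in \eqref{eq:main} is an integer. So, outside an event of
probability at most $Cn^{-1/2}$, the processes $N^{n,i}$ and $\ol N^i$ agree on
$[0,\theta]$, and their ages agree as well.

The space $\mathcal D$ is separable, and its topology is given by a metric
$d\leq1$ such that $d(x,y)\leq e^{-\theta}$ when $x=y$ on $[0,\theta]$
\cite[Section~3.5]{ek}. For this metric, the expected $W_1$ distance between the
empirical measures of the network and of the limit processes is at most
$Cn^{-1/2}+e^{-\theta}$. As $\theta$ is arbitrary, it tends to $0$. The
empirical measures of an i.i.d.\ sequence in a separable metric space converge
weakly a.s.\ to the common law \cite[Theorem~11.4.1]{dudley}, and both
convergences follow.

If the initial age is at most $R$, then all ages up to time $\theta$ lie in
$[0,R+\theta]$, which gives the first bound. By Proposition~\ref{prop:pps}, the
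variables $\ol S^i_{t-}$, $i\leq n$, are i.i.d.\ with law $u_t$. Let $U_n$ and
$U$ be their empirical and true distribution functions. The expected $W_1$
distance between their empirical measure and $u_t$ equals
$\int_0^{R+\theta}\E|U_n(s)-U(s)|\,ds\leq(R+\theta)/(2\sqrt n)$. The triangle
inequality gives the second bound.
\end{proof}

\section{Conclusion}

Inequality \eqref{eq:key} says that, as far as stability is concerned, the age
merely adds the constant $K$ to the kernel $LM$. This inequality constructs the
network, constructs its limit and bounds the distance between them. Independence
between particles and square integrability enter only in the second step of the
proof of Theorem~\ref{thm:main}. That proof uses a single property of the age:
it is determined by the earlier points of the same particle. The age can
therefore be replaced by any other predictable functional of the particle's own
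past, as long as $(\mathcal A^\Psi)$ holds.

\appendix

\section{Proof of Proposition \ref{prop:pps}}\label{app}

1. \emph{Existence.} Let $N$ be a point process with past $N^1_-$ and intensity
$p(t,S_{t-})$, where $0\leq p(t,s)\leq c(t)$ and $c$ is locally integrable. Let
$v_t$ be the law of $S_{t-}$. A fixed time is a.s.\ not a point of $N_+$, so $v$
is weakly continuous. The age grows at unit speed and jumps to $0$ at the points
of $N_+$. Hence, for every test function $\varphi$,
\[
0=\varphi(0,S_0)+\int_0^\infty(\partial_t+\partial_s)\varphi(t,S_{t-})\,dt
+\int_0^\infty\big(\varphi(t,0)-\varphi(t,S_{t-})\big)N_+(dt).
\]
Taking expectations shows that $v$ satisfies \eqref{eq:weak} for this $p$. For
$N=\ol N^1$ and $X=h*\E\ol\lambda^1$ we have $r=\E\ol\lambda^1$, so
\eqref{eq:closure} holds too.

\medskip
2. \emph{Uniqueness.} Let $(u,X)$ be a weak solution. Its rate $p$ is bounded by
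the locally integrable function $c=A+L|X+f|$. Proposition~\ref{prop:limit}, with
$(0,X+f)$ in place of $(h,f)$, provides a process $N$ with past $N^1_-$, driven
by $\Pi^1$, whose intensity is $p(t,S_{t-})$. By Step~1, its age laws $v_t$
satisfy \eqref{eq:weak} with the same $p$ as $u$. Put $w=u-v$.

Subtract the two equations and take $\varphi(t,s)=\chi(t)g(t-s)$, with $\chi$
and $g$ smooth and compactly supported on $\R$. Then
$(\partial_t+\partial_s)\varphi=\chi'(t)g(t-s)$. Since $\chi$ is arbitrary and
$w$ is weakly continuous, we obtain for all $t\geq0$
\[
\int g(t-s)\,w_t(ds)=\int_0^t\!\!\int\big(g(z)-g(z-s)\big)\,p(z,s)\,w_z(ds)\,dz .
\]
The total variation $V(t)=|w_t|(\R_+)$ is the supremum of the left-hand side
over $|g|\leq1$. It is therefore lower semicontinuous, and it satisfies
$V\leq2$ and $V(t)\leq2\int_0^tc(z)V(z)\,dz$. The classical Gr\"onwall lemma
gives $u=v$. Consequently $\E[N_+(dt)]=r(t)dt$ and $X=h*\E N_+$, which means
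that $N$ solves \eqref{eq:limit}. So $N=\ol N^1$, and $(u,X)$ is the solution
found in Step~1.

\medskip
3. \emph{Regularity.} Make the additional assumptions. Let
$\ell_t=t-\ol S^1_{t-}$, which is the last point before $t$. For a Borel set
$I\subset\R$,
\[
\PP(\ell_t\in I)\leq\PP(\ell_0\in I)+\E\ol N^1_+(I)
\leq B\,{\rm Leb}(I\cap\R_-)+(\sup\Psi)\,{\rm Leb}(I\cap\R_+).
\]
Thus $\ell_t$ has a density $q_t\leq\max(B,\sup\Psi)$, and $u_t$ has the density
$s\mapsto q_t(t-s)$. Since $\PP(\ell_t\neq\ell_{t'})\leq|t-t'|\sup\Psi$, the
curve $t\mapsto q_t$ is continuous in $L^1(\R)$. Translations are continuous in
$L^1$, so $t\mapsto u_t$ is continuous in $L^1$ as well. The function $X=h*r$ is
continuous, because $h$ is locally integrable and $r$ is bounded. Finally,
\[
|r(t)-r(t')|\leq L\,\big|(X+f)(t)-(X+f)(t')\big|
+(\sup\Psi)\,|u_t-u_{t'}|(\R_+),
\]
so $r$ is continuous. \qed

\end{document}
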